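\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb,hyperref,latexsym,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Cartan geometries and Calabi--Yau manifolds]{Holomorphic Cartan geometries on simply connected Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct compact simply connected complex manifolds with trivial canonical bundle which carry holomorphic Cartan geometries of algebraic type. The theorem that a K\"ahler Calabi--Yau manifold with a Cartan geometry is covered by a torus therefore fails without the K\"ahler hypothesis, even in the simply connected case. The same method produces simply connected examples of positive Kodaira dimension, and compact locally homogeneous manifolds which fiber over any Fermat hypersurface.
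\end{abstract}

\maketitle

\section{Introduction}

This article answers the following question: can a compact simply connected complex manifold of positive dimension with trivial canonical bundle carry a holomorphic Cartan geometry?

Fix a connected complex Lie group $G$, a closed complex subgroup $P$, and set $X=G/P$. We write $\mathfrak g$ and $\mathfrak p$ for the two Lie algebras.

\begin{defi}
A \emph{holomorphic Cartan geometry} with model $X$ on a complex manifold $M$ is a pair $(B,\omega)$, where $B\to M$ is a holomorphic principal $P$-bundle and $\omega$ is a holomorphic one-form on $B$ with values in $\mathfrak g$, such that:

(i) $\omega$ maps each tangent space of $B$ isomorphically onto $\mathfrak g$;

(ii) $\omega$ sends the fundamental vector field of $\xi\in\mathfrak p$ to $\xi$;

(iii) right translation by $p\in P$ transforms $\omega$ into $\Ad(p^{-1})\omega$.
\end{defi}

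The geometry is \emph{flat} if $d\omega+\frac12[\omega,\omega]=0$, and \emph{of algebraic type} if $\Ad(P)$ is an algebraic group. In all our examples $G$ and $P$ are linear algebraic groups.

For geometries of algebraic type, Dumitrescu showed that the answer is negative when $M$ is K\"ahler, and also when $M$ has only constant meromorphic functions. He showed as well that it is negative for all flat geometries \cite[Theorem 1.5, Corollary 1.4, Theorem 1.6]{D}. Our main result is that the answer in general is positive.

\begin{theorem}\label{main}
There exist compact simply connected complex manifolds with trivial canonical bundle which carry a holomorphic Cartan geometry of algebraic type. They exist in every dimension $m$ with $120\le m\le 165$ or $m\ge 360$, and they can be chosen without rational curves.
\end{theorem}

Together with \cite[Theorem 1.6]{D}, this gives:

\begin{cor}
There exist compact simply connected complex manifolds which admit a holomorphic Cartan geometry, but no flat one, whatever the model.
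\end{cor}

It is also proved in \cite[Theorem 1.6]{D} that a simply connected K\"ahler Calabi--Yau manifold is never a factor of a manifold with a Cartan geometry of algebraic type, and that for flat geometries the K\"ahler hypothesis is not needed. The first point below shows that the two hypotheses cannot be dropped together, already for threefolds.

\begin{theorem}\label{second}
(i) There is a compact simply connected complex threefold $M$ with trivial canonical bundle such that $M\times T$ carries a holomorphic Cartan geometry of algebraic type, for every complex torus $T$ of dimension at least $12$.

(ii) There is a compact simply connected complex manifold of dimension $23$, with globally generated canonical bundle and Kodaira dimension $2$, which carries a holomorphic Cartan geometry of algebraic type.
\end{theorem}

McKay conjectured that a compact K\"ahler Calabi--Yau manifold with a holomorphic Cartan geometry has a torus as a finite unramified cover \cite{McKay}. This was established in \cite{D} for the algebraic type, and by Biswas and McKay in general \cite{BM1,BM2}. Later work aimed at removing the K\"ahler hypothesis. Biswas, Dumitrescu and McKay proved that in algebraic dimension zero a Cartan geometry of algebraic type forces the fundamental group to be infinite \cite{BDM}. Biswas and Dumitrescu obtained the same conclusion for holomorphic Riemannian metrics in any algebraic dimension \cite{BD1}. These results supported the conjecture that a compact simply connected manifold with a holomorphic Cartan geometry is the model space itself (see \cite{BDM,BD2}). Theorem~\ref{main} shows that this conjecture fails even in the Calabi--Yau case, and in the absence of rational curves, which account for all simply connected K\"ahler examples \cite{BM3}.

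The proof of Theorem~\ref{main} has three steps. First, let $Y$ be a smooth complete intersection of diagonal hypersurfaces of the same degree. We build a homogeneous space $X$, and a subgroup $G_0$ of its group, such that the cone over $Y$ is a slice for the action of $G_0$ on $X$. So $Y$ is locally the space of $G_0$-orbits, although $Y$ is in general far from being homogeneous. Second, we match the directions of the $G_0$-orbits with the fibers of a principal torus bundle over $Y$ which has a holomorphic connection. Diagonal sextic surfaces have enough holomorphic two-forms with periods in $\ZZ[e^{2\pi i/6}]$ for this bundle to have finite fundamental group. Third, we let the complex structure of the fibers vary so as to cancel the canonical bundle of $Y$.

Several ingredients are classical. Families of tori with varying complex structure go back to Blanchard \cite{Bl}, and their use to trivialize a canonical bundle is the idea behind the Calabi--Gray manifolds (see \cite{Fei}). For principal torus bundles see \cite{Ho}, and for those over K3 surfaces see \cite{GP}. The property of the Fermat quartic and sextic which we need is the one that makes their Picard number maximal \cite{Be}. The first step was suggested by Mukai's description of blown-up projective spaces as quotients by nonreductive groups \cite{Mu}.

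The first step alone already yields flat examples, with infinite fundamental group.

\begin{theorem}\label{flat}
Let $Y$ be a Fermat hypersurface, of any degree and positive dimension. There is a holomorphic fiber bundle $\pi:M\to Y$, with $M$ compact and $K_M\simeq\pi^*K_Y$, such that $M$ carries a flat holomorphic Cartan geometry.
\end{theorem}

We have not tried to minimize dimensions, and we do not know the smallest dimension in which Theorem~\ref{main} holds.

\section{Gluing Cartan geometries}

For $\xi\in\mathfrak g$ and $p\in X$, let $\xi\cdot p\in T_pX$ be the derivative of $\exp(t\xi)p$ at $t=0$. The following criterion is standard.

\begin{lemma}\label{glue}
Let $(U_i)$ be an open cover of a complex manifold $M$, and let $g_{ij}:U_i\cap U_j\to G$ be a holomorphic cocycle. Let $f_i:U_i\to X$ be holomorphic maps and $a_i$ holomorphic $\mathfrak g$-valued one-forms on $U_i$, with
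$$f_i=g_{ij}f_j,\qquad a_i=\Ad(g_{ij})a_j+dg_{ij}\,g_{ij}^{-1}.$$
If $df_i-a_i\cdot f_i:TU_i\to f_i^*TX$ is an isomorphism for every $i$, then $M$ carries a holomorphic Cartan geometry with model $X$.
\end{lemma}

\begin{proof}
Let $o\in X$ be the base point. The principal $P$-bundles
$$B_i=\{(m,g)\in U_i\times G\ :\ go=f_i(m)\}$$
glue to a bundle $B$ through the maps $(m,g)\mapsto(m,g_{ij}g)$ from $B_j$ to $B_i$. By the transformation rule of the $a_i$, the forms $g^{-1}dg-\Ad(g^{-1})a_i$ glue to a form $\omega$ on $B$, which satisfies (ii) and (iii). Modulo $\mathfrak p$, it equals $g^{-1}(df_i-a_i\cdot f_i)$, with values in $T_oX=\mathfrak g/\mathfrak p$. This gives (i).
\end{proof}

We will obtain the data of Lemma~\ref{glue} from the following notion. Put $H=\CC^s$ and $D=H/\ZZ^s$, identified with $(\CC^*)^s$ by $h\mapsto e^{2\pi ih}$.

\begin{defi}\label{pres}
Let $\hat Y\to Y$ be a holomorphic principal $D$-bundle over a compact complex manifold, $W$ a complex vector space, and $F\subset Y\times W$ a holomorphic subbundle. A \emph{presentation} of $(\hat Y,F)$ consists of:

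(i) a connected linear algebraic group $G$ acting algebraically and transitively on a variety $X$, and a connected algebraic subgroup $G_0\subset G$;

(ii) an injective homomorphism $\tau$ from $D$ to the center of $G_0$, and a linear complement $\mathfrak m$ to the Lie algebra of $\tau(D)$ in $\Lie G_0$;

(iii) a holomorphic homomorphism $\nu:W\to G$ whose image commutes with $G_0$;

(iv) a holomorphic map $f:\hat Y\to X$ with $f(t\hat y)=\tau(t)f(\hat y)$ for $t\in D$.

We require that, for every $\hat y\in\hat Y$ above $y\in Y$, the linear map
\begin{equation}\label{slice}
\begin{gathered}
T_{\hat y}\hat Y\oplus\mathfrak m\oplus W\longrightarrow T_{f(\hat y)}X,\\
(\eta,\xi,h)\longmapsto df(\eta)+\xi\cdot f(\hat y)+\nu_*(h)\cdot f(\hat y)
\end{gathered}
\end{equation}
be onto, with kernel $0\oplus0\oplus F_y$. The \emph{size} of the presentation is $\dim G_0$. If $W=0$ we speak of a presentation of $\hat Y$.
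\end{defi}

The product of two presentations is a presentation of the product of the data, and the sizes add up. Moreover, the size can always be increased by one: multiply $G$, $G_0$ and $X$ by the additive group $\CC$, and replace $f$ by $(f,0)$.

\section{Homogeneous spaces and Fermat varieties}

We begin with a way to recognize homogeneous spaces. When $\CC^*$ acts on a variety, a vector field has \emph{degree} $j$ if it raises the degree of homogeneous functions by $j$.

\begin{lemma}\label{homog}
Let $G_0$ be a connected linear algebraic group, and $X\to X_0$ a $G_0$-equivariant morphism of smooth varieties, with $X_0$ homogeneous under $G_0$. Let $\CC^*$ act on $X$, commuting with $G_0$ and preserving each fiber. Assume that $X_0$ is covered by finitely many affine open sets of the form $\{\delta\neq0\}$, with $\delta\in\OO(X_0)$, over which $X$ is isomorphic to $\{\delta\neq0\}\times\CC^a$, the coordinates $z_1,\dots,z_a$ of $\CC^a$ being homogeneous of positive degrees.

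Then the action of $G_0$ extends to a transitive algebraic action of a group $G=U\rtimes G_0$, with $U$ unipotent. One can arrange that $\Lie U$ contains any given finite set of regular vertical vector fields of negative degree.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the span of the regular vertical vector fields on $X$ which are homogeneous of negative degree. Degrees add under the Lie bracket. They are bounded below, since a vertical vector field is determined in each chart by its values on $z_1,\dots,z_a$. Hence $\mathfrak n$ is a nilpotent Lie algebra, in general of infinite dimension. It is stable under $G_0$.

For $q$ large, the vector fields $\delta^q\partial/\partial z_i$ extend from their chart to $X$, and they belong to $\mathfrak n$. Thus a finite subset of $\mathfrak n$ spans the vertical tangent space at every point. Add to this subset the prescribed vector fields. The representation of $G_0$ on regular vector fields is rational, so the resulting set lies in a finite dimensional $G_0$-submodule of $\mathfrak n$. The Lie algebra $\mathfrak u$ generated by this submodule is $G_0$-stable, and it has finite dimension because $\mathfrak n$ is nilpotent.

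In each chart the ring of functions is graded by the nonnegative integers, and $\mathfrak u$ lowers degrees. So $\mathfrak u$ integrates to an algebraic action of a unipotent group $U$, normalized by $G_0$. The orbits of $U$ are open in the fibers of $X\to X_0$, which are connected. Therefore $U$ is transitive on each fiber, and $U\rtimes G_0$ is transitive on $X$.
\end{proof}

Fix integers $k\ge1$, $d\ge1$ and $n\ge d+2$, and set $c=n-d-1$. Let $\Lambda$ be a $c\times n$ matrix, none of whose $c\times c$ minors is zero. For $x\in\CC^n$ write $x^k$ for the column $(x_1^k,\dots,x_n^k)$. Define
$$\hat Y=\{x\in\CC^n\setminus\{0\}\ :\ \Lambda x^k=0\},\qquad Y=\hat Y/\CC^*\subset\PP^{n-1}.$$
We call $Y$ a \emph{Fermat variety of type} $(k,n)$. For $c=1$ it is a Fermat hypersurface.

By the assumption on $\Lambda$, at most $d$ coordinates vanish at any point of $\hat Y$. The Jacobian criterion then shows that $Y$ is a smooth complete intersection of dimension $d$, so that
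\begin{equation}\label{KY}
K_Y=\OO_Y(ck-n).
\end{equation}
If $d\ge2$, then $Y$ is simply connected by the Lefschetz theorem. The $n\times c$ matrix
$$C(x)=\diag(x^k)\,\Lambda^{\top}$$
has rank $c$ at every point of $\hat Y$, and there each of its columns has coordinate sum zero.

\begin{prop}\label{fermat}
The $\CC^*$-bundle $\hat Y\to Y$ has a presentation of size $n^2-n+1$.
\end{prop}

\begin{proof}
Set $r=n-1$. Let $X_0\subset\Mat_{r\times c}$ be the open set of matrices of rank $c$, and let
$$X=\{(w,x,A)\in X_0\times\CC^n\times\Mat_{n\times r}\ :\ Aw=C(x)\}.$$
The group $G_0=GL(r,\CC)\times(\CC^*)^n$, whose second factor we view as the diagonal matrices, acts on $X$ by
$$(g,t)(w,x,A)=(gw,\ tx,\ t^kAg^{-1}).$$
It is transitive on $X_0$. Give to $w$, $x$ and $A$ the degrees $0$, $1$ and $k$. On the open set where a given $c\times c$ minor $\delta$ of $w$ is nonzero, the equation $Aw=C(x)$ can be solved for the $c$ corresponding columns of $A$. The vector $x$ and the other $r-c$ columns of $A$ are free homogeneous coordinates. Hence $X$ is smooth, of dimension
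$$rc+n+n(r-c)=nr+d+1,$$
and by Lemma~\ref{homog} it is homogeneous under a group $G=U\rtimes G_0$.

Fix $A_0\in\Mat_{n\times r}$ whose image is the hyperplane $\{z_1+\dots+z_n=0\}$. For $x\in\hat Y$ there is a unique matrix $w(x)$ with $A_0w(x)=C(x)$, and it has rank $c$. Put
$$f(x)=(w(x),x,A_0),\qquad \tau(\lambda)=(\lambda^kI_r,\lambda I_n)\quad(\lambda\in\CC^*).$$
Then $\tau$ is central and injective, and $f(\lambda x)=\tau(\lambda)f(x)$.

It remains to prove that \eqref{slice} is an isomorphism. Consider the projection $X\to\Mat_{n\times r}$. An element $(\xi,\xi')$ of $\Lie G_0$ fixes $A_0$ when $k\xi'A_0=A_0\xi$. In that case the diagonal matrix $\xi'$ preserves the above hyperplane, so it is scalar, and $(\xi,\xi')$ is tangent to $\tau$. Since $\dim G_0=r^2+n=nr+1$, any complement $\mathfrak m$ projects isomorphically onto $T_{A_0}\Mat_{n\times r}$. On the other hand $df$ is injective, and its image, of dimension $d+1$, projects to zero. The two subspaces are therefore complementary in $T_{f(x)}X$.
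\end{proof}

We can now prove Theorem~\ref{flat}.

\begin{proof}[Proof of Theorem~\ref{flat}]
Let $Z$ be the quotient of $G_0\times\hat Y$ by the relation $(g\tau(\lambda),x)\sim(g,\lambda x)$. It is a principal bundle over $Y$ for the left action of $G_0$. By Proposition~\ref{fermat}, the map $Z\to X$, $[g,x]\mapsto gf(x)$, is a $G_0$-equivariant local biholomorphism.

The group $SL(r,\CC)$ has a cocompact lattice \cite{Bo}, hence so does $G_0$. If $\Gamma$ is such a lattice, then $M=\Gamma\backslash Z$ is a compact manifold locally modelled on $X$, and a fiber bundle over $Y$ with fiber $\Gamma\backslash G_0$. Since $\tau$ is central, the left invariant vector fields of $G_0$ trivialize its vertical tangent bundle. Thus $K_M\simeq\pi^*K_Y$.
\end{proof}

The next presentation will allow the complex structure of a torus to vary. Let $Y$ be a Fermat surface ($d=2$). The vector $(x_1^k,x_2^k,x_3^k)$ vanishes nowhere on $\hat Y$, so it spans a line subbundle $\ell\simeq\OO_Y(-k)$ of $Y\times\CC^3$. Let $\ell^\perp$ be its orthogonal for the bilinear form $\langle a,b\rangle=\sum a_ib_i$, and put
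\begin{equation}\label{F}
W=\CC^3\oplus\CC^3,\qquad F=\ell\oplus\ell^\perp\subset Y\times W.
\end{equation}

\begin{prop}\label{twistor}
The pair $(\hat Y,F)$ has a presentation of size $n^2-n+10$.
\end{prop}

\begin{proof}
We keep the notation of the previous proof. Let $u_i(A)$ be the minor of $A$ obtained by deleting the $i$-th row, with the sign $(-1)^i$, so that $u(A)^\top A=0$. After rescaling $A_0$ we have $u(A_0)=(1,\dots,1)$. Define
$$\gamma:X\to\CC^3,\qquad \gamma=\big(u_1(A)x_1^k,\ u_2(A)x_2^k,\ u_3(A)x_3^k\big).$$
This map is homogeneous of degree $kn$. An element $(g,t)\in G_0$ multiplies it by the scalar $\chi(g,t)=(\det t)^k/\det g$. Note that $\chi(\tau(\lambda))=\lambda^k$ and $\gamma(f(x))=(x_1^k,x_2^k,x_3^k)$.

We first enlarge $X$ so that $\CC^3/\ell$ extends to a vector bundle. Let
$$X'=\{(p,v,A')\in X\times(\CC^3\setminus\{0\})\times\Mat_{3\times3}\ :\ A'v=\gamma(p)\},$$
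and let $G_0'=G_0\times GL(3,\CC)$ act on $X'$ by
$$(g_0,g')(p,v,A')=\big(g_0p,\ g'v,\ \chi(g_0)A'g'^{-1}\big).$$
Put
$$f'(x)=\big(f(x),\gamma(f(x)),I_3\big),\qquad \tau'(\lambda)=(\tau(\lambda),\lambda^kI_3).$$
The homomorphism $\tau'$ is central and $f'$ is equivariant. The variety $X'$ is smooth, of dimension $\dim X+9$. The stabilizer of $(A_0,I_3)$ in $\Lie G'_0$ is the tangent line to $\tau'$. So the argument of the previous proof, applied to the projection $(A,A')$, gives
\begin{equation}\label{split}
T_{f'(x)}X'=df'(T_x\hat Y)\oplus\mathfrak m'\cdot f'(x)
\end{equation}
for any complement $\mathfrak m'$ of that line.

Now let $X''$ be the total space of the vector bundle over $X'$ with fiber $(\CC^3/\CC v)\oplus\CC$. Let $(g_0,g')$ act by $\chi(g_0)^2(\det g')^{-1}g'$ on the first summand and by $\chi(g_0)$ on the second. For $h=(a,b)\in W$ consider the section
$$s_h(p,v,A')=\big(\adj(A')\,a\bmod v,\ \ \langle b,\gamma(p)\rangle\big),$$
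where $\adj$ is the adjugate matrix. The identity
$$\adj(\chi A'g'^{-1})=\chi^2(\det g')^{-1}g'\adj(A')$$
shows that $s_h$ is $G_0'$-invariant. The translations $\nu(h)$ by $s_h$ thus define an action of $W$ on $X''$ which commutes with $G'_0$.

Give degree $0$ to $v$, degree $kn$ to $A'$, and degree $2kn+1$ to the fiber coordinates of $X''\to X'$. Where a coordinate $v_j$ is nonzero, the equation $A'v=\gamma(p)$ determines the $j$-th column of $A'$, and $\CC^3/\CC v$ is trivialized by the two other basis vectors. Hence Lemma~\ref{homog} applies to
$$X''\to X_0\times(\CC^3\setminus\{0\}).$$
The vector fields generating $\nu$ are sums of vertical vector fields of negative degree. So $X''$ is homogeneous under a connected linear algebraic group containing $G_0'$ and $\nu(W)$.

Finally, view $f'$ as a map into the zero section of $X''$. Along this section $TX''$ is the direct sum of $TX'$ and of the fiber. The first summand is described by \eqref{split}. The map $h\mapsto s_h(f'(x))$ is onto the second summand, with kernel $\ell\oplus\ell^\perp$. This is the required property of \eqref{slice}, and the size is $\dim G_0+9$.
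\end{proof}

\section{Cartan geometries and torus bundles}

Let $Y$ be a connected compact complex manifold and $\hat Y\to Y$ a principal $D$-bundle, with $D=H/\ZZ^s$ as before. Let $Q\to Y$ be a holomorphic principal bundle whose structure group is a compact complex torus $\TT$ of dimension $N$. We assume that $Q$ has a holomorphic connection $\theta$. We also fix an injective linear map $H\to\Lie\TT$ sending $\ZZ^s$ into the lattice of $\TT$. Then $D$, and hence $H$, acts on $Q$, and diagonally on
$$\hat M=Q\times_Y\hat Y.$$
Let $F\subset Y\times H$ be a holomorphic subbundle of one of the following two kinds:

\smallskip
(a) $F=Y\times H$;

(b) $H=\RR^s\oplus F_y$, as real vector spaces, for every $y\in Y$.
\smallskip

\noindent We denote by $M$ the quotient of $\hat M$ by the action of $F_y$ on the fiber over $y$, for all $y\in Y$.

\begin{lemma}\label{M}
The quotient $M$ is a compact complex manifold, and $\hat M\to M$ is a holomorphic submersion. The projection $\pi:M\to Y$ is a submersion whose fibers are complex tori of dimension $N+s-\operatorname{rank}F$. Moreover:

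(i) $K_M\simeq\pi^*(K_Y\otimes\det F)$.

(ii) If $Y$ is simply connected, and the $2N+s$ real Chern classes of $Q$ and $\hat Y$ are linearly independent in $H^2(Y,\RR)$, then $\pi_1(M)$ is finite.

(iii) If a character of $D$ defines an ample line bundle on $Y$, then $M$ contains no rational curve.
\end{lemma}

\begin{proof}
In case (a), $M=\hat M/D$ is a principal $\TT$-bundle over $Y$.

In case (b), choose Hermitian metrics on the $s$ line bundles which make up $\hat Y$. An element $h\in F_y$ translates the logarithms of the $s$ norms by $-2\pi\operatorname{Im}h$, and $\operatorname{Im}:F_y\to\RR^s$ is an isomorphism. Over an open set of $Y$ on which $F$ is trivial we thus have a free and proper holomorphic action of a vector group. Each orbit meets the compact set of points with all norms equal to $1$ exactly once. So $M$ is a compact complex manifold.

(i) The abelian group $\TT\times D$ acts on $M$, transitively on the fibers of $\pi$. Its isotropy algebra over $y$ is $F_y$, embedded diagonally in $\Lie\TT\oplus H$. The fibers are therefore tori of the stated dimension, and the vertical tangent bundle is the quotient of a trivial bundle by $\pi^*F$. Taking determinants gives (i).

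(ii) The manifold $\hat M$ is a principal $(\TT\times D)$-bundle over $Y$. Its fundamental group is the cokernel of the map
$$\pi_2(Y)=H_2(Y,\ZZ)\longrightarrow\pi_1(\TT\times D)=\ZZ^{2N+s}$$
given by the Chern classes, so it is finite. It surjects onto $\pi_1(M)$, because $\hat M\to M$ is a fiber bundle with connected fibers.

(iii) The composition of $\theta$ with a linear projection $\Lie\TT\to H$ is a holomorphic connection on $\hat M\to\hat M/D$. This principal $D$-bundle is the pull-back of $\hat Y$. As $M\to Y$ factors through $\hat M/D$, the pull-back of the ample line bundle to $M$ has a holomorphic connection. It has degree zero on any rational curve. Such a curve would lie in a fiber of $\pi$, which is impossible.
\end{proof}

\begin{prop}\label{cartan}
In case (a), assume that $\hat Y$ has a presentation of size $N$. In case (b), assume that $(\hat Y,F)$ has a presentation of size $N$ with $W=H$. Then $M$ carries a holomorphic Cartan geometry of algebraic type, whose model is the homogeneous space $X$ of the presentation.
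\end{prop}

\begin{proof}
In case (a) we let $\nu:H\to G$ be the trivial homomorphism. Then, in both cases, \eqref{slice} is defined on $T_{\hat y}\hat Y\oplus\mathfrak m\oplus H$ and is onto with kernel $F_y$. In particular $\nu(F_y)$ fixes $f(\hat y)$, and
$$\dim X=\dim\hat Y+N-\operatorname{rank}F=\dim M.$$

Since $\dim\mathfrak m=N-s$, we can identify $\Lie\TT$ with $H\oplus\mathfrak m$, extending the given inclusion of $H$. Write $\theta=(\alpha,\beta)$ accordingly, and pull these forms back to $\hat M$. They are $H$-invariant. If $h^\sharp$ denotes the vector field generated by $h\in H$, then $\alpha(h^\sharp)=h$ and $\beta(h^\sharp)=0$. Define a homomorphism
$$\rho:H\to G,\qquad \rho(h)=\tau(e^{2\pi ih})\,\nu(h).$$
Its image is abelian and commutes with $G_0$.

Choose holomorphic sections $\hat m_i:U_i\to\hat M$ of $\hat M\to M$ over an open cover of $M$. On the overlaps we have $\hat m_i=\varphi_{ij}\cdot\hat m_j$, where $\varphi_{ij}$ is a holomorphic section of $\pi^*F$, viewed as a function with values in $H$. In case (b) it is unique. In case (a) it is defined locally and up to $\ZZ^s$, on which $\rho$ is trivial. So in both cases $g_{ij}=\rho(\varphi_{ij})$ is a well defined cocycle.

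Let $\hat y_i:U_i\to\hat Y$ be the projection of $\hat m_i$, and set
$$f_i=f\circ\hat y_i,\qquad a_i=\rho_*(\hat m_i^*\alpha)+\hat m_i^*\beta.$$
The map $f$ is $\tau$-equivariant and $\nu(\varphi_{ij})$ fixes $f_j$, so $f_i=g_{ij}f_j$. We also have $\hat m_i^*\alpha=\hat m_j^*\alpha+d\varphi_{ij}$ and $\hat m_i^*\beta=\hat m_j^*\beta$. Since $\Ad(g_{ij})$ fixes the values of $a_j$, this gives
$$a_i=\Ad(g_{ij})a_j+dg_{ij}\,g_{ij}^{-1}.$$

By Lemma~\ref{glue} and the equality of dimensions, it is enough to show that $df_i-a_i\cdot f_i$ is injective. Let $v\in TU_i$, let $\hat v=d\hat m_i(v)$, let $\eta$ be the projection of $\hat v$ to $T\hat Y$, and let $h=\alpha(\hat v)$. By the equivariance of $f$,
$$df_i(v)-a_i(v)\cdot f_i=df(\eta-h^\sharp)-\beta(\hat v)\cdot f_i-\nu_*(h)\cdot f_i.$$
If this vanishes, then $\eta=h^\sharp$, $\beta(\hat v)=0$ and $h\in F_y$, by the description of the kernel of \eqref{slice}. The vector $\hat v-h^\sharp$ then projects to zero in $T\hat Y$, so it is tangent to a $\TT$-orbit. It is also annihilated by $\theta$, so it is zero. Thus $\hat v=h^\sharp$ is tangent to a fiber of $\hat M\to M$, and $v=0$.

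The geometry is of algebraic type because $G$ and the stabilizer $P$ are linear algebraic groups.
\end{proof}

To apply this we need many torus bundles with holomorphic connections. For $k\in\{4,6\}$, the ring $R=\ZZ[e^{2\pi i/k}]$ is a lattice in $\CC$. Let $E$ be the elliptic curve $\CC/R$.

\begin{lemma}\label{bundle}
Let $\sigma$ be a holomorphic two-form on a projective manifold $Y$, whose class comes from $H^2(Y,R)$. There is a holomorphic principal $E$-bundle over $Y$ with a holomorphic connection, whose two real Chern classes span $\CC\sigma+\CC\bar\sigma$ over $\CC$.
\end{lemma}

\begin{proof}
The form $\sigma$ is closed. Take an open cover with contractible finite intersections, on whose members $\sigma=db_i$ with $b_i$ holomorphic. Write $b_j-b_i=d\psi_{ij}$, with $\psi_{ij}$ holomorphic. The constants $\psi_{ij}+\psi_{jl}+\psi_{li}$ form a cocycle representing $\pm\sigma$. After adding constants to the $\psi_{ij}$, we may assume that it takes values in $R$.

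The rule $z_i=z_j+\psi_{ij}$ modulo $R$ then defines a principal $E$-bundle, and the forms $dz_i+b_i$ glue to a holomorphic connection. The Chern class of this bundle is $\pm\sigma$. Its components in a $\ZZ$-basis of $R$ are real classes with the same complex span as $\sigma$ and $\bar\sigma$.
\end{proof}

\begin{lemma}\label{forms}
Let $k\in\{4,6\}$. A Fermat surface of type $(k,n)$ has $\binom{k-1}{3}\binom n4$ linearly independent holomorphic two-forms whose classes come from $H^2(Y,R)$.
\end{lemma}

\begin{proof}
Suppose first that $n=4$, so that $Y$ is a diagonal surface of degree $k$ in $\PP^3$. By Griffiths' theorem \cite{Gr}, residues identify the three Hodge components of the primitive part of $H^2(Y,\CC)$ with the components of degrees $k-4$, $2k-4$ and $3k-4$ of the Jacobian ring
$$\CC[x_1,\dots,x_4]/(x_1^{k-1},\dots,x_4^{k-1}).$$
The group $\mu_k^4$ of diagonal matrices of order dividing $k$ acts on $Y$. The monomial $x^b$, with $0\le b_i\le k-2$, gives an eigenvector with character $(b_1+1,\dots,b_4+1)\in(\ZZ/k)^4$. These characters are pairwise distinct, and none has a zero entry.

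The corresponding eigenspaces in $H^2(Y,\CC)$ are therefore lines. They are defined over $\QQ(e^{2\pi i/k})$, since the group acts on rational cohomology. So each of the $\binom{k-1}3$ holomorphic forms given by the monomials of degree $k-4$ has a nonzero multiple whose class comes from $H^2(Y,R)$.

Now let $n$ be arbitrary, and let $I\subset\{1,\dots,n\}$ have four elements. Any three coordinates are independent on the three dimensional space $\ker\Lambda$. Hence the functions $x_i^k$, $i\in I$, satisfy on $\hat Y$ a linear relation with four nonzero coefficients, and they have no common zero. The projection $x\mapsto(x_i)_{i\in I}$ is thus a finite surjective morphism from $Y$ to a smooth diagonal surface of degree $k$ in $\PP^3$.

Pull back the forms found above. We obtain nonzero eigenvectors for $\mu_k^n$, whose characters are pairwise distinct and have support exactly $I$. As $I$ varies all the characters remain distinct, so the forms are linearly independent.
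\end{proof}

\section{Cartan geometries and Calabi--Yau manifolds}

We start with Theorem~\ref{second}, for which case (a) of the construction is enough.

\begin{proof}[Proof of Theorem~\ref{second}]
(i) Let $Y$ be the Fermat quartic surface, of type $(4,4)$. Lemmas~\ref{forms} and~\ref{bundle} give a principal $E$-bundle $Q_1\to Y$ with a holomorphic connection. Its real Chern classes span $H^{2,0}(Y)\oplus H^{0,2}(Y)$, while the Chern class of the cone $\hat Y$ is a nonzero class of type $(1,1)$. These three classes are therefore independent. Take $H=\CC=\Lie E$. By Lemma~\ref{M}, the threefold
$$M_1=(Q_1\times_Y\hat Y)/\CC^*$$
has trivial canonical bundle and finite fundamental group.

Let $T$ be a complex torus with $\dim T\ge12$, and put $Q=Q_1\times T$. This is a principal $(E\times T)$-bundle with a holomorphic connection, and the corresponding quotient of $Q\times_Y\hat Y$ is $M_1\times T$. By Proposition~\ref{fermat}, $\hat Y$ has a presentation of size $13$, hence one of size $1+\dim T$. Proposition~\ref{cartan} provides a Cartan geometry on $M_1\times T$. It pulls back to $M\times T$, where $M$ is the universal cover of $M_1$.

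(ii) Let $Y$ be a Fermat surface of type $(6,5)$. By \eqref{KY}, $K_Y=\OO_Y(7)$. The cone $\hat Y$ has a presentation of size $21$, and Lemma~\ref{forms} provides $50$ independent forms. Choose $21$ of them, and let $Q$ be the fiber product of the corresponding $E$-bundles. Embed $H=\CC$ in $\Lie(E^{21})$ as the first coordinate axis.

The real Chern classes of $Q$ and $\hat Y$ are independent, for the same reason as before. We obtain a compact manifold of dimension $23$ with a Cartan geometry, finite fundamental group, and canonical bundle $\pi^*\OO_Y(7)$. Its universal cover has all the required properties.
\end{proof}

We end with the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y_1$ be a Fermat surface of type $(6,6)$, that is, the intersection of three general diagonal sextics in $\PP^5$. Let $S$ be the Fermat quartic surface. Put
$$Y=Y_1\times S^5,\qquad \hat Y=\hat Y_1\times\hat S^{\,5}.$$
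Then $Y$ is a simply connected projective manifold of dimension $12$, and $\hat Y$ is a principal $(\CC^*)^6$-bundle over it. The five quartic factors serve only to provide six independent line bundles without changing the canonical bundle. By \eqref{KY}, $K_Y$ is the pull-back of $\OO_{Y_1}(12)$.

Let $F=\ell\oplus\ell^\perp\subset Y\times W$ be the pull-back from $Y_1$ of the bundle \eqref{F}. Here $\ell$ is the pull-back of $\OO_{Y_1}(-6)$. Since $\ell^\perp\simeq(\CC^3/\ell)^*$ has determinant $\ell$, we get $\det F\simeq\ell^{\otimes2}$, and therefore
\begin{equation}\label{trivial}
K_Y\otimes\det F\simeq\OO_Y.
\end{equation}

Consider the real form $W_\RR=\{(a,\bar a):a\in\CC^3\}$ of $W$. If $(a,\bar a)\in F_y$, then $a\in\ell_y$ and $\bar a\in\ell_y^\perp$, so $\langle a,\bar a\rangle=0$ and $a=0$. Thus $W=W_\RR\oplus F_y$ for every $y$. A basis of $W_\RR$ identifies $(W,W_\RR)$ with $(H,\RR^6)$, where $H=\CC^6$, and $F$ satisfies condition (b).

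Take the product of the presentation of Proposition~\ref{twistor} for $Y_1$, which has size $40$, and of five copies of the presentation of Proposition~\ref{fermat} for $S$, which has size $13$. We obtain a presentation of $(\hat Y,F)$ of size $105$, and hence one of any size $N\ge105$.

On the other hand, Lemma~\ref{forms} gives $10\cdot15=150$ independent holomorphic two-forms on $Y_1$ whose classes come from $H^2(Y_1,\ZZ[e^{2\pi i/6}])$. Fix $N$ with $105\le N\le150$, and pull back $N$ of these forms $\sigma_1,\dots,\sigma_N$ to $Y$. Let $Q$ be the fiber product of the $E$-bundles attached to them by Lemma~\ref{bundle}. It is a principal $E^N$-bundle with a holomorphic connection. Embed $H$ in $\Lie(E^N)=\CC^N$ by the first six coordinates.

The real Chern classes of $Q$ have the same complex span as the $2N$ independent classes $\sigma_j$ and $\bar\sigma_j$, which have types $(2,0)$ and $(0,2)$. The Chern classes of $\hat Y$ are, up to sign, the hyperplane classes of the six factors of $Y$. They are independent and of type $(1,1)$. So all these $2N+6$ classes are independent.

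Let $M$ be the quotient of $Q\times_Y\hat Y$ by $F$. By Lemma~\ref{M} and \eqref{trivial}, it is a compact complex manifold of dimension $12+N+3$, with trivial canonical bundle, finite fundamental group and no rational curve. By Proposition~\ref{cartan}, it carries a holomorphic Cartan geometry of algebraic type. Its universal cover is compact and inherits these properties.

This proves the theorem in dimensions $120\le m\le165$. The class of manifolds in the theorem is closed under products, and every integer $m\ge360$ is a sum of integers between $120$ and $165$. This gives the remaining dimensions.
\end{proof}

\end{document}
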